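\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\ol}{\overline}

\title{Intersecting families of permutations are typically\\ contained in Frankl families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of permutations in $S_n$ is \emph{$t$-intersecting} if every two members agree in at least $t$ places, and \emph{trivial} if there are $t$ places in which all members agree. Balogh, Das, Delcourt, Liu and Sharifzadeh showed that for fixed $t$ almost all $t$-intersecting families are trivial, even among those of a given size $m\ge n2^{2n-2t+2}\log n$, and asked how small $m$ can be. Li, Yang and Zhang recently extended these results to $n\ge 2t+1$, with the same exponential bound on $m$.

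We show that for every $t\le n-4$ and every $m\ge C\ln n$, almost all $t$-intersecting families of size $m$ lie in a Frankl family, and we count them asymptotically. For $n\ge 2t+1$ we also give a necessary and sufficient condition on $m$ for almost all of them to be trivial. When $t$ is fixed, the transition takes place at $m=2\ln n/\ln\frac{e}{e-1}-1$.

The proofs compare a family with its majority partial permutation, and use no extremal or stability theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Once the largest objects in a class are known, it is natural to ask whether a typical object resembles them. For intersecting families, whose extremal theory goes back to Erd\H{o}s, Ko and Rado~\cite{ekr}, this question was taken up by Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{bddls}. For intersecting hypergraphs, a line of work that includes~\cite{bglw,yang} has recently been completed by Li~\cite{li}. This paper concerns permutations. We describe the typical $t$-intersecting family in Section~\ref{subsec-typ}, and determine when it is trivial in Section~\ref{subsec-thr}.

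The parameters $t$ and $m$ may depend on $n$, and all limits are taken as $n\to\infty$. We set
\[ u=n-t,\qquad q=1-1/e,\qquad \lambda=\ln(1/q)=0.4586\ldots \]

\subsection{Typical structure}\label{subsec-typ}

We identify $\sigma\in S_n$ with the set of \emph{cells} $(i,\sigma(i))$ of an $n\times n$ board, and call a subset of a permutation a \emph{partial permutation}. A family is \emph{$t$-intersecting} if every two members share at least $t$ cells, and \emph{trivial} if some $t$ cells lie in all its members. For $0\le r\le u/2$, a partial permutation $P$ with $t+2r$ cells defines the $t$-intersecting \emph{Frankl family}
\[ \cA(P)=\{\sigma\in S_n: |\sigma\cap P|\ge t+r\}. \]
There are $T_r=\binom{n}{t+2r}^2(t+2r)!$ choices of $P$. We write $A_r=|\cA(P)|$ and $A=\max_r A_r$. The case $r=0$ gives the maximal trivial families, with $A_0=u!$.

Ellis, Friedgut and Pilpel~\cite{efp} proved that trivial families are the largest when $t$ is fixed, and Ellis~\cite{ellis} obtained stability. After progress in~\cite{kz,klms,kup,sae}, Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{kkls} showed, again with stability, that for large $n$ the maximum size is $A$ for every $t$. As for enumeration, Theorem~1.1 of~\cite{bddls} states that almost all $t$-intersecting families are trivial when $t$ is fixed. Li, Yang and Zhang~\cite{lyz} extended this to $n\ge 2t+1$, and showed that for $n=2t$ a typical family lies instead in a Frankl family with $r=1$. Our first result covers all $t$, apart from the degenerate values $t\ge n-3$.

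\begin{theorem}\label{thm-all}
For $1\le t\le n-4$, almost all $t$-intersecting families in $S_n$ are contained in a Frankl family, and the number of $t$-intersecting families is $(1+o(1))\sum_r T_r2^{A_r}$.
\end{theorem}

This much could also be derived from the stability theorem of~\cite{kkls} by the method of~\cite{bddls}. That method needs families of size exponential in $u$. Our main theorem shows that the same structure is already present at logarithmic size.

\begin{theorem}\label{thm-fixed}
There is an absolute constant $C$ with the following property. Let $1\le t\le n-4$ and $m\le A$. Suppose that $m\ge C\ln n$, or that for some fixed $\ep>0$ we have $u\ge n^{1/2+\ep}$ and $m\ge(2/\lambda+\ep)\ln u$. Then almost all $t$-intersecting families of $m$ permutations are contained in a Frankl family, and the number of $t$-intersecting families of size $m$ is
\[ (1+o(1))\sum_r T_r\binom{A_r}{m}. \]
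\end{theorem}

We shall see that the constant $2/\lambda=4.36\ldots$ cannot be lowered.

\subsection{The threshold for triviality}\label{subsec-thr}

Theorem~1.2 of~\cite{bddls} states that, for fixed $t$, almost all $t$-intersecting families of size $m$ are trivial when $m\ge n2^{2n-2t+2}\log n$, and its authors asked how far this bound can be reduced. The same bound appears in~\cite{lyz} for $n\ge 2t+1$. We answer the question throughout this range. Define
\[ \xi_1=t\,u^{m-2}q^{\binom m2},\qquad \xi_2=mtu\,q^m,\qquad \xi_3=\frac{u^4}{t^2}\Big(\frac{A_1}{A_0}\Big)^m, \]
where $A_1/A_0=\frac{t+2}{u}-\frac{t+1}{u(u-1)}$. These quantities measure three competitors of the trivial families: families with $t-1$ common cells whose members otherwise meet by chance, trivial families with one member added (as in the examples of~\cite{ellis}), and subfamilies of Frankl families with $r=1$.

\begin{theorem}\label{thm-threshold}
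Let $n\ge 2t+1$, $3\le m\le u!$ and $\xi=\xi_1+\xi_2+\xi_3$. Almost all $t$-intersecting families of $m$ permutations are trivial if and only if $\xi\to0$. If $\xi\to\infty$, then almost none are.
\end{theorem}

\begin{cor}\label{cor-threshold}
Let $n\ge2t+1$ and $3\le m\le u!$, and fix $\ep>0$. The proportion of trivial families among the $t$-intersecting families of size $m$ tends to $1$ if $m\ge m_+$ and to $0$ if $m\le m_-$, where
\begin{enumerate}[(i)]
\item for fixed $t$ we may take $m_\pm=\frac2\lambda\ln n-1\pm\ep$;
\item for any $t$ we may take $m_\pm=(2\pm\ep)\ln n/\ln(1/\rho)$, with $\rho=\max\{q,A_1/A_0\}$.
\end{enumerate}
\end{cor}

For instance, the threshold is asymptotic to $\frac12n^2\ln n$ when $n=2t+1$.

\medskip
In Section~\ref{sec-meth} we describe the method and reduce Theorems~\ref{thm-all} and~\ref{thm-fixed} to a proposition about sequences. This is proved for large $u$ in Section~\ref{sec-large} and for small $u$ in Section~\ref{sec-small}. Section~\ref{sec-thr} deals with the threshold, and Section~\ref{sec-cr} with open problems.

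We write $y^+=\max\{y,0\}$ and $y^-=(-y)^+$, and $\log$ is the binary logarithm. A bar denotes an average over all indices, or over all pairs of distinct indices. The letter $K$ stands for an absolute constant that may change from line to line. We assume that $n$ is large, and all error terms are uniform in $t$ and $m$.

\section{The general method}\label{sec-meth}

We count \emph{$t$-intersecting sequences} $(\sigma_1,\dots,\sigma_m)$, in which repetitions are allowed. The \emph{centre} of a sequence or family is the partial permutation formed by the cells lying in more than half of its members. Members far from the centre can only intersect through coincidences, and we show that these cost more than they gain.

Counting deviations from an extremal structure is a familiar strategy, used for hypergraphs in~\cite{bglw,li}. Popular cells are used to locate a trivial family in~\cite{lyz}. The description of permutations by their moved points comes from~\cite{df,kkls}, and~\cite{kkls} also splits the range of $u$ into three parts.

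\subsection{Centres}

Let $P$ be a partial permutation with $n-f$ cells, and call the $f$ rows and $f$ columns that it misses \emph{free}. For $\sigma\in S_n$ put
\[ B(\sigma)=P\setminus\sigma,\qquad b(\sigma)=|B(\sigma)|,\qquad x(\sigma)=2b(\sigma)+f-u. \]
We call $x(\sigma)$ the \emph{excess} of $\sigma$. If $|P|=t+2r$, then $x=2(b-r)$ and $\cA(P)=\{\sigma:x(\sigma)\le0\}$. By inclusion--exclusion, $|\sigma\cap\tau|\ge t$ if and only if
\begin{equation}\label{eq-int}
|B(\sigma)\cap B(\tau)|+|(\sigma\cap\tau)\setminus P|\ge\tfrac12\big(x(\sigma)+x(\tau)\big).
\end{equation}
Suppose $P$ is the centre of a $t$-intersecting sequence. Each of the $f+b(\sigma_i)$ cells of $\sigma_i\setminus P$ is missed by at least half of the members, while each member misses at most $u$ cells of $\sigma_i$. Hence
\begin{equation}\label{eq-2u}
f+b(\sigma_i)\le 2u\quad\text{for all }i.
\end{equation}
Given three or more reals $x_i$, averaging $2|x_i|\le|x_i+x_j|+|x_i+x_l|+|x_j+x_l|$ over distinct $i,j,l$ gives
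\begin{equation}\label{eq-avg}
\ol{|x_i|}\le 3\,\ol{|x_i+x_j|/2}.
\end{equation}

The number $T(f)$ of choices of $P$ satisfies
\begin{equation}\label{eq-T}
1/n\le T(f-1)/T(f)=f^2/(n-f+1)\le n^2,
\end{equation}
and $T_r=T(u-2r)$. Given $B(\sigma)$, of size $b$, the rest of $\sigma$ is a permutation of a board of side $f+b$ avoiding $B(\sigma)$. Let $d(f,b)$ be the number of these. Counting derangements gives $(f+b)!/3\le d(f,b)\le(f+b)!$ when $f+b\ge2$. Moreover,
\begin{equation}\label{eq-free}
\text{a cell with free row and column lies in at most $d(f,b)/(f+b)$ of them,}
\end{equation}
because any other cell of that row has at least as many completions. With $U_r=\binom{t+2r}{r}(u-r)!$ and $u\ge4$, we have
\begin{equation}\label{eq-U}
\frac{U_r}3\le\binom{t+2r}{r}d(u-2r,r)\le A_r\le U_r,\qquad
\frac{U_{r+1}}{U_r}=\frac{(t+2r+2)(t+2r+1)}{(r+1)(t+r+1)(u-r)}.
\end{equation}
In particular $A\ge\max\{A_0,A_2\}\ge\max\{u!,n^2/3\}$. Raising $b$ by one multiplies $\binom{n-f}{b}(f+b)!$ by at most $n^2$. So if $|P|=t+2r$, then
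\begin{equation}\label{eq-shell}
\text{at most $3A_rn^{|x|}$ permutations have excess $x$.}
\end{equation}

\subsection{Enumeration}

Fix $0<\ep\le0.001$ and a large absolute constant $C\ge100$. We distinguish three ranges.
\begin{enumerate}[(I)]
\item $u\ge n^{1/2+\ep}$ and $m\ge\ln u$. Here we set $w=u^{1-\ep/2}$ and $r_1=\lfloor t/w\rfloor$.
\item $n^{0.499}\le u\le n^{0.501}$ and $m\ge C\ln n$. Here $w=u^{0.99}$ and $r_1=\lfloor\min\{u/2,10\sqrt n\}\rfloor$.
\item $4\le u<n^{0.499}$ and $m\ge C\ln n$. Here $r_1=\lfloor u/2\rfloor$.
\end{enumerate}
Taking $\ep=0.001$ covers every $u\ge4$. In (I) we have $n\le u^{2-2\ep}$, so $r_1=o(u)$ and $r_1^2=o(t)$. Let
\[ Z=\sum_rT_rA_r^m, \]
and call a sequence or family \emph{bad} if it is $t$-intersecting but lies in no Frankl family.

\begin{prop}\label{prop-main}
There is $c=c(\ep)>0$ such that the following holds for $n\ge n_0(\ep)$, in {\rm(I)} with $m\ge(2/\lambda+\ep)\ln u$, in {\rm(II)} and in {\rm(III)}. There are at most $e^{-cm}Z$ bad sequences of length $m$, and $\sum_{r>r_1}T_rA_r^m\le2^{-m}Z$.
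\end{prop}

Note that there is no upper bound on $m$. To pass to families we use two known results.

\begin{theorem}[Hoeffding~\cite{hoeff}]\label{thm-hoeff}
Let a set have density at most $\rho\le1/2$ in a finite ground set. A random $k$-subset of the ground set contains at least $(\rho+a)k$ of its elements with probability at most $e^{-2a^2k}$ for $a>0$, and at least $k/2$ of them with probability at most $(4\rho(1-\rho))^{k/2}$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.1]{bddls}}]\label{thm-max}
For $n\ge t\ge1$, there are at most $n^{n2^{2u+1}}$ maximal $t$-intersecting families in $S_n$.
\end{theorem}

\begin{lemma}\label{lem-centre}
In each range, if $|P|=t+2r$ with $r\le r_1$ and $m\le A_r$, then almost all $m$-subsets of $\cA(P)$ have centre $P$.
\end{lemma}

\begin{proof}
By symmetry, a cell of $P$ is missed by at most a proportion $r/|P|$ of $\cA(P)$. This also bounds the density of each other cell in its row or column. A cell with free row and column has density at most $1/f$. In (I) all these numbers are at most $1/w$.

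In (II) and (III) we have $r/|P|=o(1)$. If $f\in\{1,2\}$, then at most $\binom{|P|}{r-1}(f+r-1)!\le U_r/t$ members have $b<r$, so by~\eqref{eq-free} we may replace $1/f$ by $1/(u-r)+o(1)\le0.34$. In every case, Theorem~\ref{thm-hoeff} and a union bound over the $n^2$ cells complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-fixed}]
Let $N_m=\sum_{r\le r_1}T_r\binom{A_r}{m}$. By Lemma~\ref{lem-centre}, $(1+o(1))N_m$ families of size $m$ lie in a Frankl family with $r\le r_1$. It remains to show that the number of bad families and the sum $\sum_{r>r_1}T_r\binom{A_r}m$ are both $o(N_m)$.

Suppose first that $m\le A/\ln n$. The terms of $Z$ smaller than $Z/n^2$ contribute at most $Z/n$. For every other term,~\eqref{eq-T} gives $A_r\ge An^{-(2u+2)/m}$. If $m\ge u\ln n$ this is at least $A/e^3$, and otherwise it is at least $e^{-O(u)}A=\Omega(un)$. Either way $m=o(A_r)$, so $m!\binom{A_r}m\ge e^{-o(m)}A_r^m$. Thus $m!N_m\ge e^{-o(m)}Z$, and Proposition~\ref{prop-main} gives both claims.

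Now let $m>A/\ln n$. A bad family $\cG$ yields at least $|\cG|^{m'-|\cG|}$ bad sequences of each length $m'\ge|\cG|$. Letting $m'\to\infty$ in Proposition~\ref{prop-main}, with $n$ fixed, we find that
\begin{equation}\label{eq-stab}
|\cG|\le e^{-c}A,
\end{equation}
and likewise that $A_r\le A/2$ for $r>r_1$. In particular $N_m\ge\binom Am$. As in~\cite{bddls}, we extend each bad family to a maximal one, which is also bad. By Theorem~\ref{thm-max} there are at most $n^{n2^{2u+1}}e^{-cm}\binom Am$ bad families of size $m$. The terms with $r>r_1$ sum to at most $n^{O(n)}2^{-m}\binom Am$. Both bounds are $o(N_m)$, since $A\ge\max\{u!,n^2/3\}$ implies $4^un\ln n=o(A/\ln n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
By~\eqref{eq-stab}, no $t$-intersecting family has more than $A$ members. Sum Theorem~\ref{thm-fixed} over $C\ln n\le m\le A$. Smaller values of $m$ contribute only $e^{O(n\ln^2n)}=o(2^A)$, both to the number of families and to $\sum_rT_r2^{A_r}$.
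\end{proof}

\section{Families of large diameter}\label{sec-large}

In this section we prove Proposition~\ref{prop-main} in ranges (I) and (II). We first bound the number of sequences of polylogarithmic length, and then cut longer sequences into blocks.

\subsection{The cost of a coincidence}

\begin{lemma}\label{lem-switch}
Let $R$ be a set of cells of a board of side $N$, with at most $\Delta<N/2$ in each row and column. A uniformly random permutation avoiding $R$ contains a given cell with probability at most $1/(N-2\Delta)$.
\end{lemma}

\begin{proof}
Take a permutation that avoids $R$ and contains the cell, and exchange the image of that row with the image of another row. At least $N-1-2\Delta$ of these exchanges avoid $R$. The result does not contain the cell, and determines the original permutation.
\end{proof}

\begin{lemma}\label{lem-hit}
Let $N$ be large and $k\le N^{1/3}$. Let $\sigma$ be uniform among the permutations of a board of side $N$ that avoid a given, possibly empty, partial permutation. If $L_1,\dots,L_k$ are disjoint partial permutations and $s_1,\dots,s_k\ge0$ are integers with sum $s$, then
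\[ \bP\big(|\sigma\cap L_i|\ge s_i\text{ for all }i\big)\le\big(1+O(k^2/N)\big)q^s. \]
\end{lemma}

\begin{proof}
If $s\ge20k$, a union bound gives $3(e/N)^s\prod_iN^{s_i}/s_i!\le3(e^2k/s)^s\le q^s$. Otherwise, inspect the cells of $L_1$ one at a time until $s_1$ cells of $\sigma$ are found, then move on to $L_2$, and so on. By Lemma~\ref{lem-switch}, each inspected cell lies in $\sigma$ with conditional probability at most $1/(N-24k)$. Thus each of the $s$ searches for a new cell succeeds with conditional probability at most $1-(1-\frac1{N-24k})^N=q+O(k/N)$.
\end{proof}

\subsection{Short sequences}

Fix $P$ with $n-f$ cells. Given $\sigma_1,\dots,\sigma_k$, the \emph{pattern} of a cell is the set of $i$ for which the cell lies in the symmetric difference $\sigma_i\triangle P$. The sequence is \emph{balanced} if it satisfies~\eqref{eq-2u} and every pattern has size at most $0.6k$. For $f+b\le2u$ define
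\[ E(p,b)=\max_{0\le s\le b}\binom psw^{b-s},\qquad
D(f,b)=\begin{cases}d(f,b)&\text{if }f+b\ge u/4,\\ 2^{u/2}(f+b)!&\text{otherwise,}\end{cases} \]
and
\[ V(f,b)=2^{(b-r_1)^+}E(n-f,b)\,D(f,b). \]
Given $b_1,\dots,b_k$, we write $x_i=2b_i+f-u$ and $S=\sum_{i<j}(x_i+x_j)^+/2$.

\begin{lemma}\label{lem-block}
There is an absolute constant $0<\mu_0\le\lambda$ for which the following holds. Let $\ln u\le k\le3\ln^2n$ and $e^{\mu(k-1)}\le u^{2.2}$, where $0\le\mu\le\lambda$ in {\rm(I)} and $0\le\mu\le\mu_0$ in {\rm(II)}. The number of balanced $t$-intersecting sequences of length $k$ with $b(\sigma_i)=b_i$ for all $i$ is at most
\[ (1+o(1))\,e^{-\mu S}\prod_{i=1}^kV(f,b_i). \]
\end{lemma}

\begin{proof}
Call a cell \emph{exceptional} if its pattern has size at least three, or if we are in (I), the cell lies in $P$ and its pattern has size two. For each $I\subseteq[k]$, fix the numbers $y_I$ and $z_I$ of exceptional cells with pattern $I$ inside and outside $P$ respectively. Put
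\[ o_i=\sum_{I\ni i}y_I,\qquad c_i=\sum_{I\ni i}z_I,\qquad g_{ij}=\frac{x_i+x_j}2-\sum_{I\ni i,j}(y_I+z_I). \]
By~\eqref{eq-int}, at least $g_{ij}$ non-exceptional cells have pattern $\{i,j\}$. We build the sequence in four steps.

First we choose the exceptional cells of $P$, in at most $\prod_In^{y_I}/y_I!$ ways. Second, we choose the sets $B_i'$ of non-exceptional cells of $B(\sigma_i)$, in at most $\prod_iE(n-f,b_i)w^{-o_i}$ ways. Let $h_{ij}=|B_i'\cap B_j'|$, which is zero in (I). Third, we choose the exceptional cells outside $P$. By~\eqref{eq-2u} this can be done in at most $\prod_I(4u^2)^{z_I}/z_I!$ ways.

Finally we complete $\sigma_1,\dots,\sigma_k$ in turn. What remains of $\sigma_j$ is a permutation of a board of side $N=f+b_j-c_j$. For each $i<j$ it must contain $(g_{ij}-h_{ij})^+$ of the cells outside $P$ that lie in $\sigma_i$ and in no other earlier member. Let $s=\sum_{i<j}(g_{ij}-h_{ij})^+$. We claim that the number of choices for $\sigma_j$ is at most
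\[ \big(1+O(k^2/\sqrt u)\big)\,w^{-c_j}D(f,b_j)\,q^s. \]
If $N\ge\sqrt u$, Lemma~\ref{lem-hit} gives $(1+O(k^2/\sqrt u))N!\,q^s$, where $N!$ may be replaced by $d(f,b_j)$ if $c_j=0$. If $N<\sqrt u$, there are at most $2^{\sqrt u}N!\,q^s$ choices, as there are none unless $s\le N$. When $f+b_j\ge u/4$, the claim follows from $N!\,w^{c_j}\le(f+b_j)!\,(4ew/u)^{c_j}$, since $N<\sqrt u$ forces $c_j\ge\sqrt u$. When $f+b_j<u/4$, it follows from $N!\,w^{c_j}\le e^w(f+b_j)!$.

We next show that, averaged over the second step,
\begin{equation}\label{eq-overlap}
\prod_{i<j}q^{(g_{ij}-h_{ij})^+}\quad\text{is at most}\quad\prod_{i<j}e^{-\mu g_{ij}^+}\prod_i2^{(b_i-r_1)^+}.
\end{equation}
This is immediate in (I). In (II), choose $B_1',B_2',\dots$ uniformly at random, giving weight zero to outcomes in which three of them share a cell. When choosing $B_j'$, inspect the at most $2uk=o(n)$ cells that lie in exactly one earlier set. Each belongs to $B_j'$ with conditional probability at most $2b_j/n$. We may therefore replace the $h_{ij}$ by independent variables $Y\sim\mathrm{Bin}(b_i,2b_j/n)$, of mean $\nu=2b_ib_j/n$. If $\nu\le800$ and $g\ge1$ is an integer, then
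\[ \bE\,q^{(g-Y)^+}\le\min\big\{1-(1-q)e^{-2\nu},\ e^{\nu}q^g\big\}\le e^{-\mu_0g} \]
for a suitable absolute $\mu_0>0$. If $\nu>800$, we use $\bE\,q^{(g-Y)^+}\le e^{-\mu g^+}\bE\,e^{\mu Y}\le e^{-\mu g^+}e^{2\mu\nu}$ and charge the last factor to the index with the larger value of $b$, say $i$. Then $b_i>20\sqrt n\ge2r_1$, and the total charged to $i$ is at most $\exp(8\mu(k-1)ub_i/n)=e^{o(b_i)}\le2^{b_i-r_1}$. This proves~\eqref{eq-overlap}.

Now $\sum g_{ij}^+\ge S-\sum_I(y_I+z_I)\binom{|I|}2$ and $\sum_i(o_i+c_i)=\sum_I(y_I+z_I)|I|$. Summing over the $y_I$ and $z_I$, we obtain the stated bound multiplied by at most
\[ \exp\Big(\frac{k^2ne^\mu}{w^2}+\sum_{3\le a\le0.6k}k^a(n+4u^2)e^{\mu\binom a2}w^{-a}\Big), \]
where the first term occurs only in (I). That term is at most $u^{-\ep+o(1)}$. In the sum we have $n+4u^2\le u^{2.01}$ and $w\ge u^{0.99}$. Also $e^{\mu\binom a2}\le u^{1.1a(a-1)/(k-1)}$, which is $u^{o(1)}$ for $a\le10$ and at most $u^{0.66a}$ for all $a$ in the sum. So the exponent is $o(1)$.
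\end{proof}

We now compare the weights $V(f,b)$ with the sizes of Frankl families. Define
\[ \Lambda_b=T_b^{1/m}A_b\quad\text{for }b\le r_1,\qquad\Lambda_b=8^{r_1-b}\max_{r\le r_1}\Lambda_r\quad\text{for }b>r_1, \]
so that $\sum_b\Lambda_b^m\le(1+o(1))Z$. We shall use the elementary estimates
\begin{equation}\label{eq-E}
E(p,b)\le E(p+1,b)\le(1+1/w)E(p,b)
\end{equation}
and, for $0\le N'\le2u$ and $u/2\le N\le2u$,
\begin{equation}\label{eq-fact}
N'!\le N!\,u^{N'-N}(2e)^{|N'-N|}.
\end{equation}

\begin{lemma}\label{lem-weight}
Let $f+b\le2u$ and $x=2b+f-u$. Then $T(f)^{1/m}V(f,b)\le\Lambda_bu^xL^{|x|}$, where $L$ is an absolute constant in {\rm(I)} and $L=u^{0.01}$ in {\rm(II)}.
\end{lemma}

\begin{proof}
If $f+b<u/4$ then $x<-u/2$, so we always have $D(f,b)\le2^{|x|}(f+b)!$. By~\eqref{eq-T}, changing $f$ by one changes $T(f)^{1/m}$ by a bounded factor.

Suppose first that $b\le u/2$ and $bw\le t$. This covers $b\le r_1$ in (I) and $b\le u/2$ in (II). Then $E(t+2b,b)=\binom{t+2b}b$, so $E(t+2b,b)D(u-2b,b)\le A_b$ by~\eqref{eq-U}. Passing from $u-2b$ to $f=u-2b+x$ by means of~\eqref{eq-E} and~\eqref{eq-fact} gives
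\[ T(f)^{1/m}V(f,b)\le2^{(b-r_1)^+}T_b^{1/m}A_b\,u^xK^{|x|}. \]
This suffices when $b\le r_1$. If $r_1<b\le u/2$ in (II), then~\eqref{eq-U} gives $U_{i+1}/U_i\le1.01n/(i+1)^2\le1/90$ for $r_1\le i<b$. Hence $A_b\le3\cdot90^{r_1-b}A_{r_1}$. Since $T_b^{1/m}\le e^{4(b-r_1)/C}T_{r_1}^{1/m}$, the right-hand side is again at most $\Lambda_bu^xK^{|x|}$.

Next let $b>r_0=\lfloor u/2\rfloor$ in (II). Then $1\le b-r_0\le x$, and $E(n-f,i)=\binom{n-f}{i}$ for all $i\le b$. It follows that $V(f,b)\le3(8n)^{b-r_0}V(f,r_0)$. The pair $(f,r_0)$ has excess $x-2(b-r_0)\in[-1,x]$. As $n\le u^{2.005}$ and $\Lambda_{r_0}\le8^{b-r_0}\Lambda_b$, the previous case gives the bound $\Lambda_bu^x(Ku^{0.005})^x$.

Finally, let $b>t/w$ in (I). Then $E(n-f,b)\le w^b(1+1/w)^{n-f}\le w^be^{2b+|x|}$, and~\eqref{eq-fact} gives $D(f,b)\le K^{b+|x|}u!\,u^{x-b}$. We obtain the bound $\Lambda_0(Kw/u)^bu^xK^{|x|}$, which suffices as $w=o(u)$.
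\end{proof}

By~\eqref{eq-U} we have $A_r\le3V(u-2r,r)$. Taking $x=0$ in the lemma thus gives
\begin{equation}\label{eq-far}
\sum_{r>r_1}T_rA_r^m\le\sum_{r>r_1}(3\Lambda_r)^m\le2^{-m}Z,
\end{equation}
which is the second assertion of Proposition~\ref{prop-main}. We also note that, by convexity, any reals $a_x\ge0$ satisfy
\begin{equation}\label{eq-convex}
\sum_f\Big(\sum_b\Lambda_ba_{2b+f-u}\Big)^m\le\Big(\sum_xa_x\Big)^m\sum_b\Lambda_b^m\le(1+o(1))\Big(\sum_xa_x\Big)^mZ.
\end{equation}

\subsection{Long sequences}

For a sequence of length $m$, let $X=\sum_i|x(\sigma_i)|$, with excesses measured from its centre.

\begin{lemma}\label{lem-conc}
In {\rm(I)}, let $\theta\to\infty$ with $\theta\le u^{0.2}$ and $\theta u^2\le q^{-(m-1)}$. In {\rm(II)}, let $\theta=u^{0.2}$. Then the sum of $\theta^{X/20}$ over all $t$-intersecting sequences of length $m$ is at most $e^{o(m)}Z$.
\end{lemma}

\begin{proof}
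Fix the centre $P$, and put $\omega=\theta^{1/20}$ and $k_0=\lceil\ln^2n\rceil$. If $m<2k_0$, we treat the sequence as a single block, which is balanced. Otherwise we divide $[m]$ into intervals with lengths in $[k_0,2k_0)$.

For a block of length $k$, define $\mu$ by $e^{\mu(k-1)}=\theta u^2$. Lemma~\ref{lem-block} applies, provided $C$ is large. Writing $y_{ij}=(x_i+x_j)/2$ and using~\eqref{eq-avg}, we have
\[ u^{\sum_ix_i}e^{-\mu S}=\exp\Big(-\frac k2\big(\ol{y^+}\ln\theta+\ol{y^-}\ln u^2\big)\Big)\le\theta^{-\sum_i|x_i|/6}. \]
Since $\omega^2L\le\theta^{1/6}$, Lemmas~\ref{lem-block} and~\ref{lem-weight} show that the sum of $\omega^{\sum_i|x_i|}$ over the balanced $t$-intersecting blocks is at most $(1+o(1))G_f^k$, where
\[ G_f=T(f)^{-1/m}\sum_b\Lambda_b\,\omega^{-|2b+f-u|}. \]

It remains to deal with unbalanced blocks. Reordering a sequence preserves its centre and $X$. Every pattern has size at most $m/2$, so by Theorem~\ref{thm-hoeff} a given block of a random reordering is unbalanced with probability at most $n^2e^{-k_0/50}\le n^{-10}/2$. Thus in at least half of the reorderings, at most a proportion $n^{-10}$ of the blocks are unbalanced. At the cost of a factor of $2$ we consider only such sequences.

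There are $e^{o(m)}$ ways to say which blocks are unbalanced. They hold at most $2m/n^{10}$ members, each contributing a factor of at most $n^{O(n)}$, while $G_f\ge n^{-O(n)}$. The sequences with centre $P$ therefore contribute at most $e^{o(m)}G_f^m$. We sum over $P$ using~\eqref{eq-convex}, noting that $\sum_x\omega^{-|x|}=1+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main} in {\rm(I)} and {\rm(II)}]
Let $\gamma>0$ be a small absolute constant. Apply Lemma~\ref{lem-conc}, with $\theta=u^{\ep/4}$ in (I). It shows that at most $e^{-c'm}Z$ sequences have $X>\gamma m/\ln n$, for some $c'=c'(\ep)>0$.

Consider a bad sequence with $X\le\gamma m/\ln n$. Some member has excess zero, so the centre $P$ has $t+2r$ cells for some $0\le r\le u/2$. Some member $\sigma$ has positive excess, since the sequence does not lie in $\cA(P)$.

We claim that if $r\le r_1$, then at most $(1-c_1)A_r$ permutations $\tau$ of excess zero satisfy $|\sigma\cap\tau|\ge t$, where $c_1>0$ is absolute. Choose $\tau$ uniformly subject to $b(\tau)=r$. We first check that $|B(\sigma)\cap B(\tau)|<b(\sigma)-r$ with probability at least $e^{-201}$. If $b(\sigma)>2r$ this always holds. Otherwise the two sets are disjoint with probability at least $(1-\frac{2r}{t+r})^r\ge e^{-201}$. Given such a set $B(\tau)$, condition~\eqref{eq-int} requires $\tau$ to meet $\sigma\setminus P$. By Lemma~\ref{lem-hit} this has probability at most $q+o(1)$, and the claim follows.

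There are $e^{o(m)}$ choices for the list of excesses. We choose the $o(m)$ members of non-zero excess first, using~\eqref{eq-shell} and $(3n)^X\le e^{(\gamma+o(1))m}$, and then the others. The number of these bad sequences is at most
\[ e^{(\gamma+o(1))m}\Big((1-c_1)^m\sum_{r\le r_1}T_rA_r^m+\sum_{r>r_1}T_rA_r^m\Big). \]
By~\eqref{eq-far} this is $e^{-\Omega(m)}Z$ when $\gamma$ is small.
\end{proof}

\section{Families of small diameter}\label{sec-small}

We now prove Proposition~\ref{prop-main} in range (III), where its second assertion is vacuous. Write $u=2r+\iota$ with $\iota\in\{0,1\}$, and $u=n^{1/2-s}$, so that $0.001\le s\le1/2$. By~\eqref{eq-U},
\begin{equation}\label{eq-small}
A_r\ge n^{u/2-s\iota}/7\qquad\text{and}\qquad T_r\ge n!.
\end{equation}
In this range coincidences are rare except in a few popular rows, which we treat separately.

\begin{lemma}\label{lem-small}
All but at most $2^{-m}T_rA_r^m$ of the $t$-intersecting sequences of length $m$ admit a partial permutation $P$ with $t+2r$ cells for which $\sum_i|x(\sigma_i)|\le10^{-6}m$ and $b(\sigma_i)\le2u$ for all $i$.
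\end{lemma}

\begin{proof}
Let $k$ be a large absolute constant and $\delta=1/k$. The constants implicit in $O(\cdot)$ below do not depend on $k$.

Extend the centre to a permutation $\pi$ by a fixed rule. We say that $\sigma_i$ \emph{moves} the rows in which it differs from $\pi$; by~\eqref{eq-2u} there are at most $2u$ of these. Let $H$ be the set of rows moved by at least $\delta m$ members, and $h=|H|$. A cell is \emph{heavy} if it lies in at least $\delta m$ members. Let $M_i$ be the set of rows outside $H$ moved by $\sigma_i$, and $a_i=|M_i|$. Let $\ell_i$ be the number of rows of $H$ in which the cell of $\sigma_i$ is not heavy. Then $a_i+\ell_i\le2u$, again by~\eqref{eq-2u}. Put $y_i=2a_i+\ell_i-u$ and $O_{ij}=|M_i\cap M_j|$, and let $\Delta_{ij}$ be the number of rows of $H$ in which $\sigma_i$ and $\sigma_j$ differ. As they differ in at most $u$ rows altogether,
\begin{equation}\label{eq-dist}
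a_i+a_j-2O_{ij}+\Delta_{ij}\le u.
\end{equation}
With $\eta=(\ln n)^{-1/2}$, define
\[ \Psi_0=s\ol\ell-\frac{\ol y}2=\frac u2-\ol a-\Big(\frac12-s\Big)\ol\ell,\qquad
\Psi=\Psi_0+\frac k{4000}\ol O-\eta\big(\ol{|y|}+\ol\ell+h\big). \]

\emph{Step 1: the sum of $n^{m\Psi}$ over all $t$-intersecting sequences is at most $n!\,(3n^{u/2})^m$.}

For $i>k$ let $o_i=|M_i\cap(M_{i-1}\cup\dots\cup M_{i-k})|$, and let $o_i=0$ for $i\le k$. Reorder the sequence at random. A row outside $H$ that is moved by $v$ members is counted by $o_i$, for $i>k$, with probability at least
\[ \frac vm\Big(1-\Big(1-\frac{v-1}{m-1}\Big)^k\Big)\ge\frac k2\cdot\frac{v(v-1)}{m(m-1)}, \]
because $v<\delta m$. Hence $\bE\sum_io_i\ge mk\ol O/4$. By Jensen's inequality, the sum we are bounding does not decrease if we replace the term $mk\ol O/4000$ in the exponent by $\sum_io_i/1000$.

Fix $\pi$, $H$ and the heavy cells in the rows of $H$, and choose the members in order. Given $a_i=a$, the sum of $n^{o_i/1000}$ over the choices of $M_i$ is at most
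\[ \sum_o\binom{2uk}o\binom n{a-o}n^{o/1000}\le\frac{n^a}{a!}\exp\big(4ku^2n^{-0.999}\big)\le\frac{2n^a}{a!}. \]
There are at most $(k+1)^h$ ways to choose the heavy cells that $\sigma_i$ uses in the rows of $H$. Given $\ell_i=\ell$, there are then at most $(a+\ell)!\le a!\,(2u)^\ell$ completions. With $y=2a+\ell-u$ we have $n^au^\ell=n^{u/2-(s\ell-y/2)}$. Each member thus contributes a factor of at most
\[ 2n^{u/2}\big((k+1)n^{-\eta}\big)^h\sum_{y,\ell}2^\ell n^{-\eta(|y|+\ell)}=(2+o(1))\,n^{u/2}\big((k+1)n^{-\eta}\big)^h. \]
There are at most $(n+1)^{(k+1)h}\le e^{khm}$ choices for $H$ and its heavy cells. Since $n^\eta\to\infty$, summing over $h$ and $\pi$ completes this step.

By~\eqref{eq-small}, at most $2^{-m}T_rA_r^m$ sequences have $\Psi>s\iota+\eta$. From now on we assume that $\Psi\le s\iota+\eta$.

\emph{Step 2: the average of $|a_i-r|$ is $O(\sqrt\delta)$, and $\ol O=O(\delta)$.}

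Each row of $H$ contributes at least $1-\sum\rho^2$ to $\ol\Delta$, where $\rho$ runs over the densities of its cells. All these densities are at most $1-\delta$, and those of the cells that are not heavy are less than $\delta$. Hence $\ol\Delta\ge\max\{\delta h,(1-\delta)\ol\ell\}$. Averaging~\eqref{eq-dist} now gives $\Psi_0+\ol O\ge\ol\Delta/2-0.499\,\ol\ell\ge\ol\Delta/2000$. Therefore
\[ \Phi:=\Psi_0+2\ol O\ge\ol O+\ol\Delta/2000. \]

Let $J_{ij}$ be $2O_{ij}$ plus the number of cells of $\sigma_i\cap\sigma_j$ that lie in rows of $H$ and are not heavy. Then $\ol J\le2\ol O+\delta\ol\ell$. Also $\Delta_{ij}-2O_{ij}\ge\max\{\ell_i,\ell_j\}-J_{ij}$, so~\eqref{eq-dist} implies
\begin{equation}\label{eq-J}
(y_i+y_j)/2\le J_{ij}.
\end{equation}
By~\eqref{eq-avg} and the identity $|z|=2z^+-z$, we get $\ol{|y|}\le6\ol J-3\ol y\le6\ol J+6\Psi_0$. Consequently $\ol{|y|}+\ol\ell+h=O(k\Phi)$, and
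\[ (1-o(1))\Phi+(k/4000-2)\ol O\le\Psi\le s\iota+\eta. \]
It follows that $\Psi_0\le s\iota+o(1)$, $\ol O=O(\delta)$, $\ol\ell=O(1)$, $\ol J=O(\delta)$ and $\ol{|y|}\le4$.

By~\eqref{eq-J}, two indices with positive $y$ have $J_{ij}\ge1$, so only $O(\sqrt\delta)m$ indices have positive $y$. At least half of the indices $j$ have $|y_j|\le8$, and for these $(y_i-8)^+\le2J_{ij}$. Together these facts give $\ol{y^+}=O(\sqrt\delta)$.

By parity, $g_i:=|y_i|+\ell_i-\iota$ is non-negative. Since $s\ell_i-y_i/2\ge s(g_i+\iota)-y_i^+$, the bound on $\Psi_0$ gives $\ol g=O(\sqrt\delta)$. The step follows, because $2(a_i-r)=2y_i^+-g_i$.

\emph{Step 3: the choice of $P$.}

By~\eqref{eq-dist}, $(\Delta_{ij}-\iota)^+\le|a_i-r|+|a_j-r|+2O_{ij}$, which has average $O(\sqrt\delta)$. Call $\sigma_i$ \emph{good} if the average of $(\Delta_{ij}-\iota)^+$ over $j$ is at most $\delta^{1/4}$. All but $O(\delta^{1/4})m$ members are good.

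We claim that there are a set $Y$ of $\iota$ rows and a good member $\sigma_i$ such that all but $O(\delta^{1/4})m$ members agree with $\sigma_i$ on $H\setminus Y$. Suppose $\iota=1$ and two good members differ in exactly one row of $H$. Let $Y$ consist of that row. Any member differing from each of the two in at most one row of $H$ agrees with them on $H\setminus Y$, as required. In all other cases, take any $Y$ and any good $\sigma_i$; then every good $\sigma_j$ with $\Delta_{ij}\le\iota$ has $\Delta_{ij}=0$.

The cells of $\sigma_i$ in the rows $H\setminus Y$ lie in the centre, and so in $\pi$. The number of these rows moved by $\sigma_j$ is at most $\iota+(\Delta_{ij}-\iota)^+$, and is zero for all but $O(\delta^{1/4})m$ indices $j$. Its average is therefore $O(\delta^{1/4})$. Let $P$ be $\pi$ with the rows in $Y$ deleted. A row outside $H$ is moved by fewer than $\delta m$ members, so $|b(\sigma_j)-a_j|$ has average $O(\delta^{1/4})$. Together with Step~2 this proves the lemma, for $k$ large.
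\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main} in {\rm(III)}]
Fix one of the $T_r$ choices of $P$. We count the bad sequences that satisfy the conclusion of Lemma~\ref{lem-small} for this $P$. Each has a member of positive excess. Say that $\sigma$ and $\tau$ \emph{overlap} if $B(\sigma)\cap B(\tau)\ne\emptyset$. A member overlaps at most $(2ur/|P|)A_r\le2n^{-0.002}A_r$ permutations of excess zero.

Suppose some member of positive excess overlaps at least $m/200$ members of excess zero. There are at most $K^m$ ways to choose the excesses and the indices involved. By~\eqref{eq-shell}, the number of such sequences is at most
\[ K^m(3n)^{10^{-6}m}\big(2n^{-0.002}\big)^{m/200}A_r^m\le2^{-m}A_r^m. \]

In the remaining sequences, each member $\sigma$ of positive excess fails to overlap all but at most $m/200$ of the members $\tau$ of excess zero. Permutations that do not overlap can share a cell outside $P$ only if its row and column are free. So~\eqref{eq-int} forces $\iota=1$ and $x(\sigma)=2$, and both $\sigma$ and $\tau$ contain the unique free cell $\zeta$. Thus all but at most $m/100$ members have excess zero and contain $\zeta$. By~\eqref{eq-free}, each of these has at most $A_r/(r+1)$ options.

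By~\eqref{eq-int} again, any two members of positive excess overlap. Since $\binom{n-1}rd(0,r+1)\le A_r$, the first of them has at most $nA_r$ options, and each later one has at most $(r+1)A_r$. Any member of non-positive excess has at most $A_r$ options. There are at most $1.06^m$ sets of at most $m/100$ indices, and $r\ge2$ because $u\ge5$. The number of remaining sequences is therefore at most
\[ mn\cdot1.06^m(r+2)^{m/100}(r+1)^{-0.99m}A_r^m\le2^{-m}A_r^m. \]
Altogether there are at most $3\cdot2^{-m}Z$ bad sequences.
\end{proof}

\section{The threshold for triviality}\label{sec-thr}

We now prove Theorem~\ref{thm-threshold}. Here $u>n/2$, and we use the notation of range (I) with $\ep=0.001$. Passing to a subsequence, we may assume that $t=o(u)$ or $t=\Omega(u)$. There are at most $T_0\binom{A_0}m$ trivial families of size $m$, and by Lemma~\ref{lem-centre} this is asymptotically exact when $m\ge\ln u$. Put $\kappa=q^{-(m-1)}$, so that
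\[ \xi_1=\frac t{u^2}\Big(\frac{u^2}\kappa\Big)^{m/2}\qquad\text{and}\qquad\xi_2=\frac{qmtu}\kappa. \]

\begin{lemma}\label{lem-Z}
Let $m\ge\ln u$, and suppose that $t=o(u)$, or that $t=\Omega(u)$ and $\xi_3\to0$. Then $Z=(1+o(1))T_0A_0^m$.
\end{lemma}

\begin{proof}
If $t=o(u)$, then~\eqref{eq-U} gives $U_{i+1}/U_i\le4(t+2)/u=o(1)$ for all $i$, while $T_r\le n^{4r}T_0$. The claim follows. If $t=\Omega(u)$, then $A_1/A_0$ and $U_1/U_0$ are both $(1+o(1))t/u$, and $U_{i+1}/U_i\le(1/2+o(1))t/u$ for $i\ge1$. Hence $A_r/A_0\le(A_1/A_0)^r$. Also $T_r\le(u^4/t^2)^rT_0$ by~\eqref{eq-T}, so the $r$th term of $Z$ is at most $\xi_3^rT_0A_0^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}, sufficiency]
Suppose $\xi\to0$. From $\xi_1\le1$ we get $\kappa\ge u^{2-4/m}$. As $m\ge3$, this gives first $m\ge\ln u$, and then $\kappa\ge e^{-4}u^2$. If $m\ge(2/\lambda+\ep')\ln u$ for a fixed $\ep'>0$, we are done by Theorem~\ref{thm-fixed} and Lemma~\ref{lem-Z}, since $\binom{A_r}m\le(A_r/A_0)^m\binom{A_0}m$.

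We may therefore assume that $\kappa=u^{2+o(1)}$. It suffices to show that there are at most $(1+o(1))T_0A_0^m$ $t$-intersecting sequences of length $m$. Lemma~\ref{lem-block}, with $k=m$ and $\mu=\lambda$, bounds their number by
\begin{equation}\label{eq-window}
(1+o(1))\sum_fT(f)\sum_{b_1,\dots,b_m}q^S\prod_iV(f,b_i).
\end{equation}

We start with the case $t=\Omega(u)$. Put $\theta=\kappa/u^2$. Since $\xi_2\to0$, we have $\theta/m\to\infty$. By Lemma~\ref{lem-conc}, only $o(Z)$ sequences have $X\ge m/10$, so we may restrict~\eqref{eq-window} to $X<m/10$. Then some $x_i$ is zero, and so all are even. Keeping only the pairs in which neither excess is negative, we find
\[ S\ge\frac{m-1}2\sum_ix_i^+-\frac m{20}\sum_ix_i^-. \]
As $q^{-m/20}\le u^{0.2}$, Lemma~\ref{lem-weight} bounds each summand $T(f)q^S\prod_iV(f,b_i)$ by $\prod_i\Lambda_{b_i}a_{x_i}$. Here $a_x=(L/\sqrt\theta)^x$ for even $x\ge0$, $a_x=(Lu^{-0.8})^{|x|}$ for even $x<0$, and $a_x=0$ for odd $x$. We have $\sum_xa_x=1+o(1/m)$, so~\eqref{eq-convex} and Lemma~\ref{lem-Z} finish this case.

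Now let $t=o(u)$, and put $t'=\max\{t,w\}$. Then $mt'u/\kappa\to0$. Consider first $f=u+j$ with $j\ge0$. All excesses are non-negative, so $q^S=\prod_i\kappa^{-b_i-j/2}$. Moreover $V(f,b)\le u!\,n^j(4t'u)^b$ and $T(f)\le(t/u^2)^jT_0$. These values of $f$ thus contribute at most
\[ (1+o(1))\,T_0A_0^m\sum_{j\ge0}\chi^j,\qquad\text{where }\chi=\frac t{u^2}\Big(\frac{n^2}\kappa\Big)^{m/2}=\xi_1\Big(\frac nu\Big)^m. \]
If $mt\le u$, then $\chi\le e\xi_1\to0$. Otherwise $n^2/\kappa=O(\xi_2)$, and again $\chi\to0$.

It remains to consider $f=u-j$ with $j\ge1$. Let $\beta=\sqrt{t'/u}=o(1)$. Since $1\le\beta u^2\le\kappa$ and $S\ge\frac{m-1}2\sum_ix_i$, we have $q^S\le\prod_i(\beta u^2)^{-b_i+j/2}$. By~\eqref{eq-E} and~\eqref{eq-fact}, $V(f,b)\le K^{b+j}u!\,(t'u)^bu^{-j}$. Each index therefore contributes a factor of at most
\[ u!\,(K\sqrt\beta)^j\sum_b(K\beta)^b\le2\,u!\,(K\sqrt\beta)^j. \]
As $T(f)\le n^{2j}T_0$, the total is at most $T_0A_0^m\sum_{j\ge1}n^{2j}(2K\sqrt\beta)^{jm}=o(T_0A_0^m)$.
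\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}, necessity]
Suppose $\xi$ is bounded away from zero along a subsequence. If $m<\ln n$, then $\xi_1\to\infty$ and we take $i=1$. Otherwise we take $i$ with $\xi_i\ge\xi/3$. We exhibit $(1-o(1))\xi_iT_0\binom{A_0}m$ non-trivial $t$-intersecting families of size $m$, which proves both remaining assertions.

Let $i=1$, so that $m=O(\ln n)$. Choose a partial permutation $Q$ with $t-1$ cells, in $T_0t/(u+1)^2$ ways. Choose $\sigma_1,\dots,\sigma_m$ independently at random on the remaining board, which has side $N=u+1$. Let $v=\lceil\ln n\rceil$. Say that $\sigma_j$ \emph{succeeds} if it meets each earlier permutation in between $1$ and $v$ cells, and contains no cell that lies in two of them.

Suppose that $\sigma_1,\dots,\sigma_{j-1}$ succeed. For each $l<j$ we prescribe $s_l\in[v]$ cells that lie in $\sigma_l$ and in no other earlier permutation, all in distinct rows and columns. This can be done in at least $\prod_l(N-3mv)^{s_l}/s_l!$ ways. With probability at least $N^{-\sum s_l}$, the permutation $\sigma_j$ contains these cells. By Lemma~\ref{lem-switch}, applied one cell at a time, it then avoids all other cells of the earlier permutations with probability at least $(1-\frac1{N-mv-2m})^{(j-1)N}$. These events are disjoint, so $\sigma_j$ succeeds with probability at least
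\[ \big(1-O(m^2v^2/N)\big)\Big(\frac1e\sum_{s=1}^v\frac1{s!}\Big)^{j-1}=\big(1-o(1/m)\big)q^{j-1}. \]
Hence all succeed with probability at least $(1-o(1))q^{\binom m2}$. Adding $Q$ then gives $m$ distinct $t$-intersecting permutations whose common cells are exactly those of $Q$. We obtain at least $(1-o(1))\xi_1T_0A_0^m$ such sequences.

Let $i=2$, so that $\ln n\le m=O(\ln n)$. Choose $P$ with $t$ cells, an index $j$, and a permutation $\sigma_j$ with $b(\sigma_j)=1$. There are $T_0\cdot m\cdot tu\cdot u!$ choices. Exactly $u-1$ cells of $\sigma_j$ have free row and column. By inclusion--exclusion, $(q+O(1/u))u!$ members of $\cA(P)$ contain one of these cells, and we choose the other $m-1$ terms from among them. Each cell outside $P$ has density $O(1/u)$ among these permutations. So almost all of the resulting sequences have distinct terms and centre $P$. Such a sequence determines $P$ and $j$, and is non-trivial. This gives at least $(1-o(1))\xi_2T_0A_0^m$ sequences.

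Finally, let $i=3$ and $m\ge\ln n$. Then $t=\Omega(u)$, so $r_1\ge1$, and $m\le n^3$ because $A_1/A_0\le1-1/u^2$. Let $|P|=t+2$. By Lemma~\ref{lem-centre}, almost all $m$-subsets of $\cA(P)$ have centre $P$. If such a subset is trivial, its members all contain the same $t$ cells of $P$. This happens for a proportion of at most $\binom{t+2}2(3/t)^m=o(1)$ of the subsets. We obtain $(1-o(1))T_1\binom{A_1}m=(1-o(1))\xi_3T_0\binom{A_0}m$ non-trivial families.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-threshold}]
Writing $m=\frac2\lambda\ln u+y$, we have
\[ \ln\xi_1=\ln t-(1+y)\ln u+\lambda y(1-y)/2. \]
This is concave in $m$, and tends to infinity when $m=3$. For fixed $t$, both $\xi_2$ and $\xi_3$ tend to zero once $m\ge4\ln n$, and (i) follows.

For general $t$, the quantity $\xi_1$ passes from $\infty$ to $0$ at $m=(2/\lambda+o(1))\ln n$, and $\xi_2\to0$ beyond this point. If $A_1/A_0\le1/10$, then $\xi_3\to0$ for $m\ge4\ln n$. Otherwise $u^4/t^2=\Theta(n^2)$, and $\xi_3$ passes from $\infty$ to $0$ at $m=(2+o(1))\ln n/\ln(A_0/A_1)$. This gives (ii).
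\end{proof}

\section{Concluding remarks}\label{sec-cr}

The constant $2/\lambda$ in Theorem~\ref{thm-fixed} is best possible. Indeed, let $t$ be fixed and $\ln n\le m\le(2/\lambda-\ep)\ln n$. By Lemma~\ref{lem-Z}, Frankl families have at most $(1+o(1))T_0\binom{A_0}m$ subfamilies of size $m$ in total. By Theorem~\ref{thm-threshold}, this is a vanishing proportion of the $t$-intersecting families of that size. We have not determined the best bound on $m$ for every $t$. In particular, for $u\le n^{1/2+o(1)}$ we only show that $C\ln n$ suffices, and much less may be enough when $u$ is well below $\sqrt n$.

Inequality~\eqref{eq-stab} gives a second proof, for $t\le n-4$, of the complete intersection theorem of Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{kkls}. Our stability constant is weaker than their sharp value $1-1/e$.

It would also be interesting to describe the typical family below the threshold. For fixed $t\ge2$, we expect the number of common cells to rise from $0$ to $t$ in $t$ separate jumps, each at a constant multiple of $\ln n$. Corollary~\ref{cor-threshold} locates the last of these.

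\end{document}
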